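\documentclass[12pt]{article}

\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\rev}[1]{\overleftarrow{#1}}

\title{A short proof of finiteness for uniquely cycle-saturated graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph with no cycle of length $t$ is {\it uniquely $C_t$-saturated} if joining
any two nonadjacent vertices creates exactly one such cycle. Wenger and West
proved that for each $t\ge6$ only finitely many graphs have this property. We
give a short, self-contained proof that treats all $t\ge6$ at once. It also
gives explicit bounds: the maximum degree is less than $4(t-1)^2$, and the
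number of vertices is at most $(2t-2)^{2t-2}$.
\end{abstract}

\section{Introduction}

A graph containing no copy of a graph $F$ is {\it $F$-saturated} when each
missing edge would create a copy of $F$, and it is {\it uniquely $F$-saturated}
when each missing edge would create exactly one. Among the $K_t$-saturated
graphs of a given order, Tur\'an~\cite{Turan} found those with the most edges,
and Erd\H{o}s, Hajnal, and Moon~\cite{EHM} found those with the fewest. The
latter are uniquely $K_t$-saturated. Hartke and Stolee~\cite{HS} constructed
further uniquely $K_t$-saturated graphs, and Berman, Chappell, Faudree, Gimbel,
and Hartman~\cite{BCFGH} determined the trees $F$ that admit infinitely many
uniquely $F$-saturated graphs.

Our subject is the case where $F$ is the cycle $C_t$. Call a uniquely
$C_t$-saturated graph {\it nontrivial} when its order is at least $t$; the
others are just the complete graphs of smaller order. Cooper, Lenz, LeSaulnier,
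Wenger, and West~\cite{CLLWW} described the uniquely $C_t$-saturated graphs for
$t\in\{3,4\}$. Wenger and West~\cite{WW} showed that the nontrivial examples for
$t=5$ are the friendship graphs with at least five vertices, an infinite family.
They conjectured that no nontrivial example exists for $t\ge6$, proved this for
$t\in\{6,7\}$, and reported a proof for $t=8$. Khan~\cite{Khan} recently gave a
computer-assisted proof for $t=9$.

The main theorem of~\cite{WW} is that for each $t\ge6$ the number of examples is
finite, and the proof there is the only one we know of. It settles $t=6$ and
$t=7$ by separate case analyses and reduces the problem to $2$-connected graphs
by studying how blocks fit together. It then bounds the degrees by an induction
in which every step counts isomorphism types of components. No explicit bound is
stated.

We replace all of these steps by one direct count. Fix a vertex $v$ and a path
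$P$ of length $t-1$ starting at $v$. Any short path that leaves $v$ and is
internally disjoint from $P$ can be extended along $P$ to length $t-1$. As a
result, it is determined by its length and its other endpoint, and this limits
the degree of $v$. Section~\ref{Sec:Lemmas} contains four short lemmas, and
Section~\ref{Sec:finite} carries out the count to obtain the following form of
the theorem.

\begin{theorem}\label{thm:finite}
If $t\ge6$, then every uniquely $C_t$-saturated graph has maximum degree less
than $4(t-1)^2$ and has at most $(2t-2)^{2t-2}$ vertices. In particular, only
finitely many such graphs exist for each $t\ge6$.
\end{theorem}

From~\cite{WW} we keep the plan of bounding the degrees and the use of a short
even cycle to forbid long paths. Other debts are noted where they occur, but no
earlier result is assumed. The conjecture of Wenger and West is not settled
here.

\section{Structural lemmas}\label{Sec:Lemmas}

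As in~\cite{WW}, a {\it $t$-path} has $t$ vertices, while the {\it length} of a
path counts its edges. We write a path as a list in angle brackets. An entry of
the list may itself be a list $A$ of vertices, and $\rev{A}$ denotes $A$ in
reverse order. A vertex is {\it dominating} if it is adjacent to all other
vertices.

Deleting an edge $xy$ from a cycle of length $t$ leaves a $t$-path from $x$ to
$y$, so the definition can be restated as follows.

\begin{observation}\label{obs}
A graph is uniquely $C_t$-saturated if and only if nonadjacent vertices are
always the endpoints of exactly one $t$-path and adjacent vertices are never the
endpoints of a $t$-path. In such a graph, the diameter is at most $t-1$, and
distinct $t$-paths never have the same pair of endpoints.
\end{observation}

Our first lemma is the key to the count.

\begin{lemma}\label{lem:unique}
Let $P$ be a $t$-path with endpoint $v$ in a uniquely $C_t$-saturated graph. For
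each vertex $w\ne v$ and each $k$ with $2\le k\le t-1$, at most one path of
length $k$ from $v$ to $w$ has no internal vertex on $P$.
\end{lemma}

\begin{proof}
Suppose that $Q$ and $Q'$ are two such paths. If $w$ is not on $P$, then
$P\cup Q$ is a path. If $w$ is on $P$, then $P\cup Q$ becomes a path when we
delete the edge by which $P$, traversed from $v$, enters $w$ (see
Figure~\ref{fig:extend}). In both cases the resulting path contains $Q$ and has
at least $t$ vertices. Since $Q$ has at most $t$ vertices, $Q$ lies in a
$t$-path whose remaining vertices are on $P$. Substituting $Q'$ for $Q$ gives a
different $t$-path with the same endpoints, contrary to Observation~\ref{obs}.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}
\foreach \i in {0,...,8} \fill (\i,0) circle (3pt);
\draw[line width=1.5pt] (0,0)--(4,0);
\draw[line width=1.5pt,dotted] (4,0)--(5,0);
\draw[line width=1.5pt] (5,0)--(8,0);
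\draw[line width=1.5pt] (0,0) to [bend left=40] (5,0);
\draw[line width=.7pt] (0,0) to [bend right=40] (5,0);
\node at (-.4,0) {$v$};
\node at (5.2,-.4) {$w$};
\node at (7.5,.4) {$P$};
\node at (2.5,1.3) {$Q$};
\node at (2.5,-1.3) {$Q'$};
\end{tikzpicture}
\caption{\label{fig:extend}Extending $Q$ along $P$ when $w$ lies on $P$. The
dotted edge is deleted.}
\end{figure}

To apply Lemma~\ref{lem:unique} at a vertex, we need a $t$-path starting there.
The next proof uses path rotations in the manner of P\'osa~\cite{Posa}. A
related argument appears in Case~1 of the proof of~\cite[Lemma~5.1]{WW}.

\begin{lemma}\label{lem:endpoint}
For $t\ge6$, every vertex of a nontrivial uniquely $C_t$-saturated graph is an
endpoint of some $t$-path.
\end{lemma}

\begin{proof}
Suppose that $s$ is an endpoint of no $t$-path. By Observation~\ref{obs}, $s$ is
dominating. Every $t$-path contains $s$, since otherwise $s$ could replace one
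of its endpoints. Thus every $t$-path has the form $\langle A,s,B\rangle$ with
$A$ and $B$ nonempty.

We claim that an endpoint $x$ of a $t$-path has degree at most $2$. By reversing
the part of that path on the side of $s$ containing $x$, we obtain a $t$-path
$P=\langle A,s,B\rangle$ in which $x$ is the last vertex of $A$. If $x$ has
degree at least $3$, then some edge $xw$ is not in $P$. Let
\[
P'=\begin{cases}
\langle A_1,w,\rev{A_2},s,B\rangle & \text{if } A=\langle A_1,w,A_2\rangle,\\
\langle A,w,\rev{B_1},s,B_2\rangle & \text{if } B=\langle B_1,w,B_2\rangle,\\
\langle A,w,s,B^-\rangle & \text{if } w\notin V(P),
\end{cases}
\]
where $B^-$ is $B$ without its first vertex, and sublists may be empty. Since
$s$ is dominating, $P'$ is a $t$-path. It starts where $P$ does, and it differs
from $P$ because it uses $xw$. It cannot end at $s$, so it ends where $P$ does.
This contradicts Observation~\ref{obs} and proves the claim.

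A nontrivial graph is not complete, so some $t$-path $\langle A,s,B\rangle$
exists. Since $t\ge6$, one of the paths $A$ and $B$ has an internal vertex $y$.
Counting $s$, the vertex $y$ has at least three neighbors. By the claim, $y$ is
an endpoint of no $t$-path, so $y$ is also dominating. Exchanging $y$ and $s$
now produces a second $t$-path with the same endpoints, a contradiction.
\end{proof}

The remaining two lemmas keep the paths we count short enough for
Lemma~\ref{lem:unique}. Their ideas are due to Wenger and West. The first is a
weak form of~\cite[Lemma~2.10]{WW}, which allows a shorter proof.

\begin{lemma}\label{lem:even}
For $t\ge6$, a nontrivial uniquely $C_t$-saturated graph has a cycle of even
length at most $2t-2$.
\end{lemma}

\begin{proof}
The graph is connected and not complete, so it has nonadjacent vertices $x$ and
$y$ with a common neighbor $z$. Let $P$ be the $t$-path from $x$ to $y$. If $P$
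avoids $z$, then adding $z$ gives a cycle of length $t+1$. Otherwise $z$ cuts
$P$ into two paths, one of which has length at least $3$ and forms a cycle with
$xz$ or $yz$. In either case we have a cycle $D$ of length between $4$ and
$t+1$. We may assume that this length is odd, and hence at least $5$.

Choose two vertices that cut $D$ into two arcs, one of length $3$. Both arcs
have length between $2$ and $t-2$. By Observation~\ref{obs}, the two vertices
are also joined by a path of length $1$ or $t-1$, which therefore is not
contained in $D$. Hence it has a subpath $Q$ that joins two vertices of $D$ and
shares no edge or internal vertex with $D$. The two arcs of $D$ between the
endpoints of $Q$ have lengths of opposite parity, so one of them forms an even
cycle with $Q$. Its length is at most $t+(t-1)$, and being even it is at most
$2t-2$.
\end{proof}

The second rests on the forbidden subgraph of~\cite[Lemma~2.6]{WW}, an even
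cycle with a pendant path.

\begin{lemma}\label{lem:tail}
Let $C$ be an even cycle of length at most $2t-2$ in a uniquely $C_t$-saturated
graph $G$. If $V(C)\subseteq S\subseteq V(G)$ and $G[S]$ is connected, then no
$t$-path has its first vertex in $S$ and all its other vertices outside $S$.
\end{lemma}

\begin{proof}
Given such a path, extend it within $S$ until it first reaches $C$, say at $c$.
Let $2k$ be the length of $C$, and keep only the $t-1-k$ edges of the path
nearest to $c$. Continuing from $c$ along either half of $C$ gives two $t$-paths
with the same endpoints, contrary to Observation~\ref{obs}.
\end{proof}

\section{Finitely many uniquely $C_t$-saturated graphs}\label{Sec:finite}

We now bound the degree of a vertex by sorting its neighbors into three classes.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $G$ be uniquely $C_t$-saturated. We may assume that $G$ is nontrivial. Fix a
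vertex $v$. Let $P$ be a $t$-path starting at $v$ (Lemma~\ref{lem:endpoint}),
let $C$ be an even cycle of length at most $2t-2$ (Lemma~\ref{lem:even}), and
let $R$ be a shortest path from $v$ to $C$. Put $S=V(C)\cup V(R)\cup V(P)$.
Since $G[S]$ is connected, Lemma~\ref{lem:tail} applies to $S$. Since $R$ and
$P$ each have length at most $t-1$, we have $|S|\le4(t-1)$.

Let $U$ be the set of vertices in the components of $G-S$ that have no neighbor
in $S-\{v\}$.

{\bf Neighbors in $S$.} There are at most $|S|-1$ of these.

{\bf Neighbors in $U$.} Let $G'=G[U\cup\{v\}]$. A path can leave or enter $G'$
only at $v$, so every path in $G$ joining two vertices of $G'$ lies in $G'$. By
Observation~\ref{obs}, $G'$ is uniquely $C_t$-saturated. By
Lemma~\ref{lem:tail}, no $t$-path in $G'$ starts at $v$. Hence
Lemma~\ref{lem:endpoint} implies that $G'$ has fewer than $t$ vertices, so
$|U|\le t-2$.

{\bf Neighbors outside $S\cup U$.} For each such neighbor $x$, the component of
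$G-S$ containing $x$ has a neighbor $w\in S-\{v\}$. Choose a path $Q_x$ from $v$
to $w$ that begins with the edge $vx$ and has no internal vertex in $S$. By
Lemma~\ref{lem:tail}, $Q_x-w$ has fewer than $t$ vertices, so the length $k$ of
$Q_x$ satisfies $2\le k\le t-1$. Since $V(P)\subseteq S$,
Lemma~\ref{lem:unique} shows that the pair $(w,k)$ determines $Q_x$, and hence
$x$. Thus there are at most $(|S|-1)(t-2)$ such neighbors.

Summing over the three classes, the degree of $v$ is at most
\[
(|S|-1)+(t-2)+(|S|-1)(t-2)\;=\;|S|(t-1)-1\;<\;4(t-1)^2 .
\]
Since $v$ was arbitrary, the maximum degree $\Delta$ of $G$ is less than
$4(t-1)^2$. The diameter of $G$ is at most $t-1$, and therefore
\[
|V(G)|\;\le\;\sum_{i=0}^{t-1}\Delta^i\;\le\;(\Delta+1)^{t-1}\;\le\;(2t-2)^{2t-2}.
\qedhere
\]
\end{proof}

The hypothesis $t\ge6$ is used only in Lemmas~\ref{lem:endpoint}
and~\ref{lem:even}. Both fail at $t=5$, since a friendship graph has a
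dominating vertex and no even cycle.

\end{document}
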